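\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.08in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\intt}{\operatorname{int}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\title{Subgraph densities fill a Euclidean ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the topological type of the feasible region of subgraph
densities, which Erd\H os, Lov\'asz and Spencer introduced in 1979.
For every $k\ge2$, the limiting distributions of $k$-vertex induced
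subgraphs of large graphs form a closed Euclidean ball.
The same holds for $k$-point patterns in large permutations when $k\ge4$.
Both results follow from a criterion that requires no description of the
boundary. It combines a shrinking isotopy with a state-dependent control
whose endpoint map has full rank.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $k\ge2$ be an integer, and let $H$ be a graph with $k$ vertices.
For a graph $\Gamma$ with at least $k$ vertices, the \emph{density}
$d(H,\Gamma)$ is the probability that a uniformly random set of $k$
vertices of $\Gamma$ induces a copy of $H$.
The \emph{$k$-profile} of $\Gamma$ is the vector $(d(H,\Gamma))_H$, indexed
by the isomorphism classes of $k$-vertex graphs. Define
\[
\cG_k=\{\text{limits of $k$-profiles of graphs whose order tends to infinity}\}.
\]
Let $g_k$ be the number of connected graphs with at least $2$ and at most
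$k$ vertices, up to isomorphism. The first values are $1,3,9,30,142$.
We write $\overline B^m$ for the closed unit ball of $\R^m$ and $S^{m-1}$
for its boundary.

Every asymptotic inequality between densities of subgraphs with at most
$k$ vertices is a statement about $\cG_k$.
Erd\H os, Lov\'asz and Spencer~\cite{ELS} began the study of the shape of
this set. They proved that it has an interior point when the $g_k$
densities of connected graphs are used as coordinates.
It is also contractible, since edges can be deleted at random.
Exact descriptions are known only for special projections, such as the
edge--triangle region completed by Razborov~\cite{Razborov}; see the
discussion in~\cite{BRST}.
No effective description exists in general. Hatami and Norin proved that
the validity of linear inequalities between densities is
undecidable~\cite{HN11}, and that the boundary can have nowhere
differentiable parts~\cite{HN19}.
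To our knowledge, the homeomorphism type of $\cG_k$ has remained unknown
for every $k\ge3$. We determine it.

\begin{theorem}\label{thm:graphs}
For every $k\ge2$, the set $\cG_k$ is homeomorphic to a closed Euclidean
ball of dimension $g_k$.
\end{theorem}

For a graph $F$, the \emph{homomorphism density} $t(F,\Gamma)$ is the
probability that a uniformly random map $V(F)\to V(\Gamma)$ sends edges to
edges. For at most three connected graphs, any choice gives a ball.

\begin{theorem}\label{thm:triples}
Let $F_1,\ldots,F_m$ be pairwise nonisomorphic connected graphs with at
least two vertices, where $1\le m\le3$. The set of limits of
$(t(F_1,\Gamma),\ldots,t(F_m,\Gamma))$, as the order of $\Gamma$ tends to
infinity, is homeomorphic to $\overline B^m$.
\end{theorem}

We now turn to permutations. For a permutation $\sigma$ of size $k$, let
$d(\sigma,\pi)$ be the probability that $k$ uniformly chosen entries of a
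permutation $\pi$ form the pattern $\sigma$. Let $\cP_k$ be the set of
limits of the vectors $(d(\sigma,\pi))_{|\sigma|=k}$ as $|\pi|\to\infty$.
Every permutation is uniquely a direct sum of indecomposable blocks.
Order the blocks first by size and then lexicographically.
A permutation is \emph{Lyndon} if its sequence of blocks is a Lyndon word.
Let $\ell_k$ be the number of Lyndon permutations of size at least $2$ and
at most $k$.
Garbe, Kr\'al', Malekshahian and Penaguiao~\cite{GKMP} proved that $\cP_k$
has dimension $\ell_k$.

\begin{theorem}\label{thm:perms}
For every $k\ge4$, the set $\cP_k$ is homeomorphic to a closed Euclidean
ball of dimension $\ell_k$.
\end{theorem}

The set $\cP_2$ is an interval. Our method does not cover $\cP_3$, which
has dimension five. We also make no claim about an arbitrary list of four
or more graphs in Theorem~\ref{thm:triples}.

All three theorems come from the following criterion.

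\begin{theorem}\label{thm:criterion}
Let $K\subseteq\R^m$ be nonempty and compact. Consider the following
conditions.
\begin{enumerate}
\item There is a smooth map $h:[0,1]\times\R^m\to\R^m$ such that $h_0$ is
the identity, $h_t$ is a diffeomorphism for $t<1$, $h_1$ is constant, and
$h_t(K)\subseteq\intt K$ for $0<t\le1$.
\item A connected Lie group $G$ acts smoothly on $\R^m$, and every orbit
that meets $\partial K$ has dimension at least six. The Lie algebra of $G$
has generators $\xi_1,\ldots,\xi_r$ such that
$\exp(t\xi_i)K\subseteq K$ for all $i$ and all $t\ge0$.
\end{enumerate}
Suppose that \textup{(i)} holds, and that either $m\le3$ or \textup{(ii)}
holds. Then there is a homeomorphism $K\to\overline B^m$ that maps
$\partial K$ onto $S^{m-1}$.
\end{theorem}

Galashin, Karp and Lam~\cite{GKL} showed that a compact set is a ball if a
contractive flow moves it instantly into its interior.
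Dong and Shi~\cite{DS} recently constructed such flows for spaces of
Lorentzian and stable polynomials. We take two ideas from their work.
The first is to combine motions that preserve the set, using coefficients
that depend on the current point.
The second is to let the rank of an endpoint map replace a description of
the interior.

Their criterion does not apply directly to $\cG_k$.
The isotopy in~(i) adds a small disjoint graph, as in~\cite{ELS}, and it is
not a flow.
The flows in~(ii) add isolated and universal vertices. Starting from the
empty graph, they produce only threshold graphs, so they never create an
induced $4$-cycle and never reach the interior when $k\ge4$.
We therefore apply the rank argument inside the group $G$.
It yields enough freedom to move two disks in $\partial K$ off each other,
and the recognition theorems of Edwards and Quinn then show that
$\partial K$ is a manifold.
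Controls with full-rank endpoint maps go back to Krener~\cite{Krener}; see
also Sontag~\cite{Sontag} and Coron~\cite{Coron}.
Davydov~\cite{Davydov} studied the regularity of attainability boundaries
of generic control systems.
Separating disks by means of a Euclidean factor is a standard device in
decomposition theory~\cite{DavBook}.

Section~\ref{sec:criterion} contains the proof of
Theorem~\ref{thm:criterion}.
Theorems~\ref{thm:graphs} and~\ref{thm:triples} are deduced in
Section~\ref{sec:graphs}, and Theorem~\ref{thm:perms} in
Section~\ref{sec:perms}.
Both deductions use a rank computation, which is given in
Appendix~\ref{app:rank}.

\section{A control criterion for closed balls}\label{sec:criterion}

\subsection{Preliminaries on homology manifolds}

A \emph{Euclidean neighborhood retract}, or ENR, is a space homeomorphic to
a retract of an open subset of a Euclidean space.
A \emph{homology $n$-manifold} is an ENR $X$ such that
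\[
H_*(X,X\setminus\{x\};\mathbb Z)\cong H_*(\R^n,\R^n\setminus\{0\};\mathbb Z)
\qquad(x\in X).
\]
For $n\le2$, every homology $n$-manifold is a
manifold~\cite[Section~V.16]{Bredon}.
A \emph{resolution} of $X$ is a proper cell-like surjection from an
$n$-manifold onto $X$. It restricts to a resolution over every open subset.
Let $D^2$ be the closed disk.
The space $X$ has the \emph{disjoint disks property} if any two continuous
maps $D^2\to X$ can be approximated uniformly by maps with disjoint images.

\begin{theorem}[Quinn~\cite{Quinn83,Quinn87}]\label{thm:quinn}
Every connected homology manifold $X$ has an integer index $i(X)$ with the
following properties. It is unchanged on passing to a nonempty connected
open subset, $i(X\times Y)=i(X)i(Y)$, and $i(\R^n)=1$.
If $X$ has dimension at least five and $i(X)=1$, then $X$ has a resolution.
\end{theorem}

\begin{theorem}[Edwards~\cite{Edwards}; see {\cite[Section~24]{DavBook}}]
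\label{thm:edwards}
A homology manifold of dimension at least five that has a resolution and
the disjoint disks property is a topological manifold.
\end{theorem}

Let $\Sigma\subseteq\R^m$ be closed. Its complement is \emph{locally simply
connected at $x\in\Sigma$} if every neighborhood $O$ of $x$ contains a
neighborhood $O'$ of $x$ such that all loops in $O'\setminus\Sigma$ are
null-homotopic in $O\setminus\Sigma$.
The next statement combines the flatness theorems of Bing~\cite{Bing} for
$m=3$, and of \v Cernavski\u\i~\cite{Cern} and Daverman~\cite{Dav73} for
$m\ge5$, with Brown's Schoenflies theorem~\cite{Brown60,Brown62}.

\begin{theorem}\label{thm:flat}
Let $m=3$ or $m\ge5$, and let $\Sigma\subseteq\R^m$ be homeomorphic to
$S^{m-1}$. Suppose that $\R^m\setminus\Sigma$ is locally simply connected at
every point of $\Sigma$. Then the closure of the bounded component of
$\R^m\setminus\Sigma$ is homeomorphic to $\overline B^m$, by a homeomorphism
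taking $\Sigma$ to $S^{m-1}$.
\end{theorem}

\subsection{Consequences of the isotopy}

In this subsection, $m\ge2$ and $K$ satisfies condition~(i) of
Theorem~\ref{thm:criterion}. Put
\[
U=\intt K,\qquad E=\R^m\setminus U,\qquad \Sigma=K\cap E=\partial K.
\]
Let $c\in U$ be the value of $h_1$. The map $h$ contracts $K$ within itself
to $c$.

For $t<1$, let $v_t$ be the velocity field of $h$, so that
$\partial_th_t=v_t\circ h_t$.
Multiply $v_t$ by a fixed compactly supported function that equals one near
$K$. This does not change $h_t$ on $K$, so from now on we assume that $h_t$
is the identity outside a fixed compact set for $t<1$.
There is then a constant $L$ that bounds the velocity fields of both
isotopies $h_t$ and $h_t^{-1}$ for $0\le t\le\frac12$. We have
\begin{equation}\label{eq:push}
h_t(K)\subseteq U,\qquad h_t^{-1}(E)\subseteq\R^m\setminus K
\qquad(0<t<1).
\end{equation}
The second inclusion is the contrapositive of the first.

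We use the following form of isotopy extension.
Let $C\subseteq U$ be compact and let $t<1$.
The set $\bigcup_{0\le s\le t}h_s(C)$ is a compact subset of $U$.
Multiply $v_s$ by a smooth function with values in $[0,1]$ that is supported
in $U$ and equals one on this set. Integrating up to time $t$, we obtain a
diffeomorphism $g$ of $\R^m$ such that
\begin{equation}\label{eq:extension}
g=h_t\text{ on }C,\qquad g=\mathrm{id}\text{ on }E,\qquad
\|g(x)-x\|\le Lt\ \text{ if }t\le\tfrac12.
\end{equation}

\begin{lemma}\label{lem:retract}
There is a retraction $R$ of an open neighborhood of $\Sigma$ onto $\Sigma$.
In particular, $\Sigma$, $K$ and $E$ are ENRs.
Moreover, $\Sigma$ is a retract of $K\setminus\intt B$ for every closed ball
$B\subseteq U$ centered at $c$.
\end{lemma}

\begin{proof}
For $n\ge1$, put $t_n=2^{-n}$ and $C_n=h_{t_n}(K)\subseteq U$.
If $x\in K$ has distance greater than $Lt_n$ from $\Sigma$, then
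$h_{t_n}^{-1}(x)\in K$, so $x\in C_n$.
Thus $K\setminus C_n$ lies within distance $Lt_n$ of $\Sigma$.

Let $g_n$ be given by~\eqref{eq:extension} with $C=C_{n+1}$ and $t=t_n$.
Then $g_n(C_{n+1})\subseteq h_{t_n}(K)=C_n$, and therefore
\[
g_n^{-1}(K\setminus C_n)\subseteq K\setminus C_{n+1}.
\]
Since $g_n^{-1}$ moves points by at most $L2^{-n}$, the compositions
$g_n^{-1}\circ\cdots\circ g_1^{-1}$ converge uniformly.
Their limit fixes $\Sigma$ and maps $K\setminus C_1$ into $\Sigma$.

By~\eqref{eq:push}, the same argument applies to the isotopy $h_t^{-1}$ and
the compact subset $E\cup\{\infty\}$ of the one-point compactification of
$\R^m$. It gives a retraction of $E\setminus h_{1/2}^{-1}(E)$ onto $\Sigma$.
The two retractions agree on $\Sigma$ and together define $R$.
Using $R$ on one side of $\Sigma$ and the identity on the other, we see that
$K$ and $E$ are also neighborhood retracts.

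Finally, choose $t<1$ with $h_t(K)\subseteq\intt B$, and let $g$ be given
by~\eqref{eq:extension} with $C=C_1$.
Then $g^{-1}(K\setminus\intt B)\subseteq K\setminus C_1$.
Hence $R\circ g^{-1}$ retracts $K\setminus\intt B$ onto $\Sigma$.
\end{proof}

\begin{lemma}\label{lem:homology}
The space $\Sigma$ is a connected homology $(m-1)$-manifold of index one.
Its reduced homology vanishes in every degree other than $m-1$, and it is
simply connected if $m\ge3$.
The complement of $\Sigma$ is locally simply connected at every point of
$\Sigma$.
\end{lemma}

\begin{proof}
Since $K$ is contractible and $c$ is an interior point, excision shows that
$K\setminus\intt B$ has the homology of $S^{m-1}$.
For $m\ge3$, it is simply connected by van Kampen's theorem.
By Lemma~\ref{lem:retract}, $\Sigma$ is a retract of this space.
This proves the assertions about connectedness, homology and the
fundamental group.

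Fix $x\in\Sigma$. The homotopy $(h_t)_{0\le t\le1/2}$ preserves both $K$ and
$K\setminus\{x\}$, and it ends with a map from $K$ into $K\setminus\{x\}$.
Hence $H_*(K,K\setminus\{x\})=0$.
Using $h_t^{-1}$, we get $H_*(E,E\setminus\{x\})=0$.
The sets $K$, $E$ and $K\cap E$ are closed ENRs in $\R^m=K\cup E$, so the
relative Mayer--Vietoris sequence applies and gives
\[
H_j(\Sigma,\Sigma\setminus\{x\})\cong H_{j+1}(\R^m,\R^m\setminus\{x\}).
\]
Thus $\Sigma$ is a homology $(m-1)$-manifold.

Let $K^+$ be obtained from $K$ by attaching $\Sigma\times[0,1)$ along
$\Sigma\times\{0\}$. It is a connected ENR.
The local homology of $\Sigma\times[0,1)$ vanishes at points of
$\Sigma\times\{0\}$, so the same sequence shows that $K^+$ is a homology
$m$-manifold. It contains both $\intt B$ and $\Sigma\times(0,1)$ as open
subsets. By Theorem~\ref{thm:quinn}, we have
$i(\Sigma)=i(\Sigma\times(0,1))=i(K^+)=1$.

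For the last assertion, let $O$ be a neighborhood of $x$.
Choose a neighborhood $O_1$ of $x$ and $t>0$ such that
$h_s(O_1)\subseteq O$ for $0\le s\le t$.
Choose an open ball $B_1\subseteq O\cap U$ containing $h_t(x)$.
The maps $h_s$ carry any loop in $O_1\cap h_t^{-1}(B_1)\cap U$ through
$O\cap U$ into $B_1$, where it contracts.
Loops in $\R^m\setminus K$ are treated in the same way with $h_s^{-1}$.
Every loop that avoids $\Sigma$ lies in $U$ or in $\R^m\setminus K$, so the
proof is complete.
\end{proof}

\subsection{Endpoint rank and disjoint disks}

Let $\xi_1,\ldots,\xi_r$ generate the Lie algebra $\mathfrak g$ of a
connected Lie group $G$ of dimension $d$.
Let $S\subseteq G$ be the semigroup generated by the elements
$\exp(t\xi_i)$ with $t\ge0$.
Since translations of $G$ are homeomorphisms, any product of elements of $S$
with a factor in $\intt S$ belongs to $\intt S$.
For indices $i_1,\ldots,i_d$, consider the \emph{endpoint map}
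\[
P:\R^d\to G,\qquad
P(\mathbf t)=\exp(t_d\xi_{i_d})\cdots\exp(t_1\xi_{i_1}).
\]

\begin{lemma}\label{lem:word}
There are indices $i_1,\ldots,i_d$ and a nonempty open cone
$\Lambda\subseteq\R_{>0}^d$ such that $P(\mathbf t)\in\intt S$ for all
sufficiently small $\mathbf t\in\Lambda$.
\end{lemma}

\begin{proof}
By Krener's theorem~\cite{Krener}, the indices can be chosen so that $P$
has rank $d$ at some point.
The Jacobian determinant $J$ of $P$, computed in a left-invariant frame, is
then a nonzero real-analytic function on $\R^d$.
Let $J_0$ be the first nonzero homogeneous term of its Taylor series at the
origin. Choose $\mathbf t^0\in\R_{>0}^d$ with $J_0(\mathbf t^0)\ne0$.
If $\Lambda$ is a narrow open cone around $\mathbf t^0$, then
$J(\mathbf t)\ne0$ for all small $\mathbf t\in\Lambda$.
At such a point, $P$ is a local diffeomorphism, and
$P(\R_{>0}^d)\subseteq S$.
\end{proof}

\begin{proposition}\label{prop:ddp}
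Suppose that $K$ satisfies conditions \textup{(i)} and \textup{(ii)} of
Theorem~\ref{thm:criterion}. Then every point of $\Sigma$ has an open
neighborhood in $\Sigma$ with the disjoint disks property.
\end{proposition}

\begin{proof}
Fix $x_0\in\Sigma$. For $\xi\in\mathfrak g$, let $X_\xi$ be the vector field
that generates the action of $\exp(t\xi)$, and write $X_i=X_{\xi_i}$.

\emph{Step 1: coordinates.}
The orbit of $x_0$ is not a point, so we may assume that $X_1(x_0)\ne0$.
Choose smooth coordinates $(\tau,y)\in\R\times\R^{m-1}$ centered at $x_0$
such that $X_1=\partial_\tau$.
The orbit has dimension at least six. After a linear change of $y$, there
are therefore $\zeta_1,\ldots,\zeta_5\in\mathfrak g$ with
$X_{\zeta_j}(x_0)=\partial_{y_j}$.
For $\sigma\in\R^5$, put $g_\sigma=\exp(\sum_j\sigma_j\zeta_j)$.
We measure distances near $x_0$ in these coordinates.

For $i\ge2$, replace $\xi_i$ by $\xi_1+\eta\xi_i$, where $\eta>0$ is small.
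The new elements still generate $\mathfrak g$.
Their forward flows preserve the closed set $K$, by the Lie product formula.
For small $\eta$, the derivatives $X_i\tau$ are positive near $x_0$, and
\[
Y_i:=\frac{X_i}{X_i\tau}=\partial_\tau+b_i(\tau,y)\cdot\partial_y,
\qquad \|b_i(x_0)\|<\tfrac1{10}.
\]
Fix such an $\eta$. Let $S$, $i_1,\ldots,i_d$ and $\Lambda$ be as in
Lemma~\ref{lem:word} for the new generators, and fix
$\mathbf t^0\in\Lambda$.
Elements of $S$ map $K$ into $K$. Being homeomorphisms, they also map $U$
into $U$.

\emph{Step 2: the control.}
For $\lambda>0$, let $\iota:\R\to\{1,\ldots,r\}$ be the periodic step
function that takes the values $i_1,\ldots,i_d$ in this order, on intervals
of lengths
\[
\lambda\,t_j^0\,(X_{i_j}\tau)(x_0)\qquad(1\le j\le d).
\]
Let $\Phi_a$ be the local flow of the vector field $Y_{\iota(\tau)}$.
Thus the generator in use depends on the coordinate $\tau$ of the current
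point. The flow is obtained by solving
$dy/d\tau=b_{\iota(\tau)}(\tau,y)$, so it is well defined and continuous,
and $\Phi_a$ increases $\tau$ by $a$.
Let $\Pi(x)\in\R^{m-1}$ be the $y$-coordinate of the point where the
trajectory through $x$ meets $\{\tau=0\}$.
Let $\Pi_5(x)\in\R^5$ consist of the first five entries of $\Pi(x)$.
Both maps are constant along trajectories.

Write $Q_\rho=\{|\tau|\le\rho,\ \|y\|\le\rho\}$.
We choose $\rho>0$ and $s_1>0$, independently of $\lambda$, such that the
following statements hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $\|b_i\|\le\frac1{10}$ on $Q_\rho$. Hence trajectories through
$Q_{\rho/2}$ remain in $Q_\rho$ while $|\tau|\le\rho$.
\item Along any trajectory in $Q_\rho$, one full period of $\iota$ moves the
point by a group element $P(\mathbf t)$ with $\mathbf t\in\Lambda$ and
$\|\mathbf t\|=O(\lambda)$.
\item For $p\in Q_{\rho/4}$ and $\|\sigma\|\le s_1$, we have
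$g_\sigma p\in Q_{\rho/2}$, and the map
$\sigma\mapsto\Pi_5(g_\sigma p)-\sigma$ is $\frac12$-Lipschitz.
\end{enumerate}
Statement~(a) holds for small $\rho$ by continuity.
For~(b), the time $t_j$ spent following $X_{i_j}$ lies between the minimum
and the maximum over $Q_\rho$ of
$\lambda t_j^0(X_{i_j}\tau)(x_0)/(X_{i_j}\tau)$.
Thus $\mathbf t/\lambda$ is close to $\mathbf t^0$ when $\rho$ is small.
For~(c), let $M$ bound the derivatives $\partial_yb_i$ near $x_0$.
Gr\"onwall's inequality shows that $\Pi(\tau,y)-y$ has Lipschitz constant at
most $e^{M\rho}-1$ in $y$, and at most $\frac1{10}e^{M\rho}$ in $\tau$.
It is therefore $\frac14$-Lipschitz on $Q_{\rho/2}$ for small $\rho$.
For $p$ near $x_0$ and small $\sigma$, the differential of
$\sigma\mapsto g_\sigma p$ is within $\frac1{10}$ of the inclusion of the
first five $y$-axes. These two estimates give~(c).

Put $\Omega=\Sigma\cap\intt Q_{\rho/4}$. We show that $\Omega$ has the
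disjoint disks property.
Let $f_1,f_2:D^2\to\Omega$ be continuous, and let $0<\varepsilon<\rho/8$.
Fix $\lambda$ so small that every interval of length $\varepsilon$ contains
a full period of $\iota$, beginning with $i_1$, and that the elements
$P(\mathbf t)$ in~(b) belong to $\intt S$.

\emph{Step 3: nearby trajectories meet $\Sigma$.}
Integrating the control in $G$ along the trajectory through
$q\in Q_{\rho/2}$, we obtain continuous maps
$\gamma_+,\gamma_-:Q_{\rho/2}\to S$ such that
\[
\Phi_\varepsilon(q)=\gamma_+(q)\,q,\qquad
q=\gamma_-(q)\,\Phi_{-\varepsilon}(q).
\]
Each $\gamma_\pm(q)$ has a factor $P(\mathbf t)\in\intt S$, so it belongs to
$\intt S$. By compactness, there is $s$ with
$0<s\le\min(s_1,\varepsilon)$ such that
\[
\gamma_+(q)g_\sigma\in S,\qquad g_\sigma^{-1}\gamma_-(q)\in S
\qquad(q\in Q_{\rho/2},\ \|\sigma\|\le s).
\]

Let $p\in\Omega$, $\|\sigma\|\le s$, and $q=g_\sigma p$. Then
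$\Phi_\varepsilon(q)=\gamma_+(q)g_\sigma p\in K$.
On the other hand,
$p=g_\sigma^{-1}\gamma_-(q)\Phi_{-\varepsilon}(q)$ does not belong to $U$,
so $\Phi_{-\varepsilon}(q)\notin U$.
Hence the set
\begin{equation}\label{eq:interval}
I(q)=\{a\in[-\varepsilon,\varepsilon]:\Phi_a(q)\in\Sigma\}
\end{equation}
is nonempty. Since the forward flow preserves both $K$ and $U$, this set is
a closed interval.

\emph{Step 4: separating the disks.}
By general position in $\R^5$, there are piecewise linear maps
$w_1,w_2:D^2\to\R^5$ with disjoint images such that
$\|w_i-\Pi_5\circ f_i\|<s/2$ everywhere.
By~(c) and the contraction principle, for each $z\in D^2$ there is a unique
$\sigma_i(z)$ with $\|\sigma_i(z)\|\le s$ such that
\[
q_i(z):=g_{\sigma_i(z)}f_i(z)
\quad\text{satisfies}\quad \Pi_5(q_i(z))=w_i(z).
\]
The maps $\sigma_i$ and $q_i$ are continuous.

We claim that for every $\theta>0$ there is a continuous function
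$a_i:D^2\to[-\varepsilon,\varepsilon]$ such that
$\Phi_{a_i(z)}(q_i(z))$ is within distance $\theta$ of $\Sigma$ for all $z$.
Take a finite partition of unity $(\varphi_l)$ on $D^2$ whose supports have
diameter at most $1/n$. Choose $z_l$ in the support of $\varphi_l$ and
$\alpha_l\in I(q_i(z_l))$, and set $a_i^{(n)}=\sum_l\alpha_l\varphi_l$.
For each $z$, the number $a_i^{(n)}(z)$ lies between two numbers $\alpha_l$
and $\alpha_{l'}$ such that $z_l$ and $z_{l'}$ are within $1/n$ of $z$.
Suppose that $a_i^{(n)}$ fails the claim at some point for every $n$.
Passing to a subsequence and using that $\Sigma$ is closed, we obtain
$z\in D^2$ and numbers $\alpha\le a\le\alpha'$ with
$\alpha,\alpha'\in I(q_i(z))$ and $a\notin I(q_i(z))$.
This is impossible because~\eqref{eq:interval} is an interval.

With $R$ as in Lemma~\ref{lem:retract} and $\theta$ small, define
\[
f_i'(z)=R\bigl(\Phi_{a_i(z)}(q_i(z))\bigr)\in\Sigma.
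\]
The point to which $R$ is applied has $\Pi_5$-value exactly $w_i(z)$.
As $\theta\to0$, the distance by which $R$ moves this point tends to zero
uniformly. Hence $\Pi_5\circ f_i'$ converges uniformly to $w_i$.
The images of $w_1$ and $w_2$ are disjoint compact sets, so $f_1'$ and
$f_2'$ have disjoint images for small $\theta$.
Also, for small $\theta$, the distance between $f_i'$ and $f_i$ is at most a
constant times $\varepsilon$, where the constant does not depend on
$\varepsilon$. In particular, $f_i'$ takes values in $\Omega$ when
$\varepsilon$ is small. This proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
If $m=1$, then $K$ is a compact connected set with nonempty interior, so it
is an interval. Let $m\ge2$.
We first show that $\Sigma$ is a topological manifold.
For $m\le3$, this follows from Lemma~\ref{lem:homology}, because $\Sigma$ is
a homology manifold of dimension at most two.
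Otherwise condition~(ii) holds, and so $m\ge6$.
By Lemma~\ref{lem:homology} and Theorem~\ref{thm:quinn}, $\Sigma$ has a
resolution. By Theorem~\ref{thm:edwards}, each neighborhood in
Proposition~\ref{prop:ddp} is a manifold.

Thus $\Sigma$ is a closed connected $(m-1)$-manifold.
If $m=2$, it is a circle.
If $m\ge3$, Lemma~\ref{lem:homology} shows that it is a simply connected
homology sphere. It is then homeomorphic to $S^{m-1}$, by the classification
of surfaces for $m=3$ and by the topological Poincar\'e
theorem~\cite{Newman} for $m\ge6$.

The complement of $\Sigma$ has exactly two components.
It is the disjoint union of the nonempty open sets $U$ and
$\R^m\setminus K$, so $U$ is the bounded component and $K=U\cup\Sigma$ is
its closure.
The conclusion follows from the planar Schoenflies theorem for $m=2$, and
from Lemma~\ref{lem:homology} and Theorem~\ref{thm:flat} in the other cases.
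\end{proof}

\section{Subgraph densities}\label{sec:graphs}

\subsection{Coordinates and the isotopy}

A \emph{graphon} is a symmetric measurable function $W:[0,1]^2\to[0,1]$.
To sample a graph on $j$ vertices from $W$, choose independent uniform
points $x_1,\ldots,x_j$, and join $a$ to $b$ with probability $W(x_a,x_b)$,
independently for all pairs.
Let $d(H,W)$ be the probability that the sample is isomorphic to $H$.
For a graph $F$ with $v(F)$ vertices, put
\[
t(F,W)=\int_{[0,1]^{V(F)}}\prod_{ab\in E(F)}W(x_a,x_b)\,dx.
\]
By the theorem of Lov\'asz and Szegedy~\cite{LS}, $\cG_k$ is the set of
vectors $(d(H,W))_H$, where $H$ runs over the $k$-vertex graphs, and this
set is compact. Limits of homomorphism densities are likewise the
homomorphism densities of graphons.

Let $\mathcal C_k$ be the set of connected graphs with between $2$ and $k$
vertices, up to isomorphism. Define
\[
K_k=\{(t(F,W))_{F\in\mathcal C_k}:W\text{ a graphon}\}\subseteq\R^{g_k}.
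\]
For $v(F)\le k$, the number $t(F,W)$ is a linear function of the $k$-profile
of $W$. Conversely, by inclusion--exclusion, the $k$-profile is a linear
function of these numbers, and $t(F,W)$ is multiplicative over the
components of $F$.
Hence there is a linear map $T$ that sends $\cG_k$ bijectively onto $K_k$,
and its inverse is the restriction of a polynomial map.
In particular, $\cG_k$ and $K_k$ are homeomorphic.

\begin{theorem}[Erd\H os, Lov\'asz and Spencer~\cite{ELS}]\label{thm:els}
The set $K_k$ has nonempty interior in $\R^{g_k}$.
\end{theorem}

\begin{lemma}\label{lem:graph-isotopy}
Let $\mathcal F$ be a nonempty subset of $\mathcal C_k$, and let $K$ be the
coordinate projection of $K_k$ to $\R^{\mathcal F}$.
Then $K$ satisfies condition~\textup{(i)} of Theorem~\ref{thm:criterion}.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:els}, we can choose $c\in\intt K$.
For $x,x'\in\R^{\mathcal F}$, define
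\[
H(t,x,x')=\bigl((1-t)^{v(F)}x_F+t^{v(F)}x'_F\bigr)_{F\in\mathcal F}.
\]
Suppose that $x$ and $x'$ are realized by graphons $W$ and $W'$.
Place rescaled copies of $W$ and $W'$ on intervals of lengths $1-t$ and $t$,
with no edges between them.
Every $F\in\mathcal F$ is connected, so the resulting graphon realizes
$H(t,x,x')$. Thus $H(t,K,K)\subseteq K$ for $0\le t\le1$.

Put $h_t(x)=H(t,x,c)$. Then $h_0$ is the identity, $h_1$ is constant, and
$h_t$ is a diffeomorphism for $t<1$.
For $t>0$, the map $x'\mapsto H(t,x,x')$ is open.
If $x\in K$, it sends $\intt K$ into $K$, and therefore
$h_t(x)\in\intt K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triples}]
Choose $k$ such that all the graphs $F_i$ belong to $\mathcal C_k$.
Apply Lemma~\ref{lem:graph-isotopy} and the case $m\le3$ of
Theorem~\ref{thm:criterion}.
\end{proof}

\subsection{Preserving flows and their orbits}

The next lemma transfers linear flows on profiles to the coordinate space.
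We state it in a form that also applies to permutations.

\begin{lemma}\label{lem:action}
Let $Z\subseteq\R^N$. Let $T:\R^N\to\R^m$ be linear and let
$p:\R^m\to\R^N$ be polynomial. Suppose that $p\circ T$ is the identity on
$Z$, and that $K=T(Z)$ has nonempty interior.
Let $L_0,L_1$ be $N\times N$ matrices such that $e^{tL_i}Z\subseteq Z$ for
$t\ge0$. Let $G$ be the connected Lie subgroup of $\mathrm{GL}_N(\R)$ whose
Lie algebra is generated by $L_0$ and $L_1$.
Then $g\cdot x=T(g\,p(x))$ defines a smooth action of $G$ on $\R^m$, and
$e^{tL_i}\cdot K\subseteq K$ for $t\ge0$.

Suppose also that there is $z_*\in Z$ with $e^{tL_0}z\to z_*$ as
$t\to\infty$ for every $z\in Z$. Then every orbit that meets $K$ has
dimension at least that of the orbit of $T(z_*)$.
\end{lemma}

\begin{proof}
The polynomial map $T\circ p$ is the identity on $K$, and hence on $\R^m$.
Therefore $V=p(\R^m)$ is the algebraic set $\{z:p(Tz)=z\}$, and $T$ maps it
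diffeomorphically onto $\R^m$.
Since $Z=p(K)$ and $K$ has nonempty interior, $V$ is the Zariski closure of
$Z$. Thus $e^{tL_i}V\subseteq V$ for $t\ge0$, and by analyticity the same
holds for all real $t$.
These one-parameter groups generate $G$, so $G$ preserves $V$.
This proves the first assertion.

The dimension of the orbit of $x$ is the rank of the linear map
$\xi\mapsto X_\xi(x)$. It is lower semicontinuous in $x$ and constant along
orbits. The second assertion follows because $T(z_*)$ lies in the closure of
every orbit that meets $K$.
\end{proof}

Consider two continuous-time Markov chains on graphs with $k$ vertices.
In both, every vertex is selected at the times of an independent Poisson
process of rate one.
In the chain of \emph{type $0$}, the selected vertex is made isolated.
In the chain of \emph{type $1$}, it is made \emph{universal}, that is,
adjacent to all other vertices.
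Let $e^{tL_0}$ and $e^{tL_1}$ be the resulting linear maps on distributions
of isomorphism classes.

If $z$ is the $k$-profile of $W$, then $e^{tL_i}z$ is the $k$-profile of the
following graphon. It has a rescaled copy of $W$ on an interval of length
$e^{-t}$, and it takes the value $i$ on every pair with a point outside that
interval. Hence $e^{tL_i}\cG_k\subseteq\cG_k$ for $t\ge0$.
Moreover, $e^{tL_0}z$ converges to the profile $z_*$ of the empty graph.
Lemma~\ref{lem:action} therefore applies with $Z=\cG_k$.

To estimate the dimension of the orbit of $T(z_*)$, let
$\mathbf y=(y_1,\ldots,y_{n-1})$ satisfy
\[
0=y_0<y_1<\cdots<y_{n-1}<y_n=1.
\]
Let $u:[0,1]\to\{0,1\}$ be the step function that takes the values
$0,1,0,1,\ldots$ on the successive intervals $(y_{l-1},y_l)$.
Write $u_l$ for its value on the $l$th interval. Define
\begin{equation}\label{eq:moments}
A(x)=\int_x^1u(s)\,ds,\qquad
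J_{ab}(\mathbf y)=\int_0^1x^aA(x)^b\,dx
\qquad(a\ge0,\ b\ge1,\ a+b\le3).
\end{equation}
There are six functions $J_{ab}$.

\begin{lemma}\label{lem:rank}
For some $n$, the map $\mathbf y\mapsto(J_{ab}(\mathbf y))_{a,b}$ has rank
six at some point.
\end{lemma}

We prove this lemma in Appendix~\ref{app:rank}.
Choose $j=a+b+1$ independent uniform points of $[0,1]$ and sort them as
$x_1<\cdots<x_j$. Integrating with respect to $x=x_{a+1}$, we obtain
\begin{equation}\label{eq:probability}
\Pr\bigl[u(x_{j-b+1})=\cdots=u(x_j)=1\bigr]
=\frac{j!}{a!\,b!}\,J_{ab}(\mathbf y).
\end{equation}

\begin{proposition}\label{prop:graph-orbits}
For $k\ge4$, the set $K_k$ satisfies condition~\textup{(ii)} of
Theorem~\ref{thm:criterion}.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:action}, it suffices to show that the orbit of $z_*$ has
dimension at least six. Put $t_l=\log(y_l/y_{l-1})$ for $2\le l\le n$, and
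define
\begin{equation}\label{eq:word-profile}
z(\mathbf y)=e^{t_nL_{u_n}}\cdots e^{t_2L_{u_2}}z_*.
\end{equation}
This is a smooth map into $G$ followed by the orbit map, so its rank is at
most the dimension of the orbit.

The vector $z(\mathbf y)$ is the $k$-profile of the graphon
$W(x,x')=u(\max(x,x'))$.
A sample from $W$ is built by taking the points $x_1<\cdots<x_j$ in order.
Each new vertex is joined to all earlier vertices if $u(x_l)=1$, and to none
of them if $u(x_l)=0$.
For $1\le b\le j-1$, the event in~\eqref{eq:probability} occurs if and only
if the sample has at least $b$ universal vertices.
Indeed, if the event occurs, then the last $b$ vertices are universal.
If it fails, let $l$ be the largest index with $u(x_l)=0$.
Then $l>j-b\ge1$, and none of the first $l$ vertices is universal.

Since $j\le4\le k$, it follows that each $J_{ab}(\mathbf y)$ is a fixed
linear function of $z(\mathbf y)$.
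By Lemma~\ref{lem:rank}, the map $\mathbf y\mapsto z(\mathbf y)$ has rank at
least six at some point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
By Lemma~\ref{lem:graph-isotopy}, the set $K_k$ satisfies condition~(i) of
Theorem~\ref{thm:criterion}.
If $k\le3$, then $g_k\le3$.
If $k\ge4$, then condition~(ii) holds by
Proposition~\ref{prop:graph-orbits}.
In both cases, Theorem~\ref{thm:criterion} shows that $K_k$ is homeomorphic
to $\overline B^{g_k}$. The same is therefore true of $\cG_k$.
\end{proof}

\section{Pattern densities in permutations}\label{sec:perms}

A \emph{permuton} is a probability measure $\mu$ on $[0,1]^2$ with uniform
marginals. Let $d(\sigma,\mu)$ be the probability that $|\sigma|$
independent samples from $\mu$ form the pattern $\sigma$.
By~\cite{HKMRS}, the set $\cP_k$ consists of the vectors
$(d(\sigma,\mu))_{|\sigma|=k}$, and it is compact.
The density of a smaller pattern is a linear function of this vector.
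Let $\mathcal L_k$ be the set of Lyndon permutations of size between $2$ and
$k$, and define
\[
K_k'=\{(d(\sigma,\mu))_{\sigma\in\mathcal L_k}:\mu\text{ a permuton}\}
\subseteq\R^{\ell_k}.
\]

\begin{theorem}[Garbe, Kr\'al', Malekshahian and Penaguiao~\cite{GKMP}]
\label{thm:gkmp}
For every $k\ge2$, the set $K_k'$ has nonempty interior in $\R^{\ell_k}$.
The density of every permutation of size at most $k$ is a polynomial in the
densities of the permutations in $\mathcal L_k$.
\end{theorem}

Thus a linear map sends $\cP_k$ homeomorphically onto $K_k'$, and its
inverse is polynomial.

\begin{lemma}\label{lem:perm-isotopy}
The set $K_k'$ satisfies condition~\textup{(i)} of
Theorem~\ref{thm:criterion}.
\end{lemma}

\begin{proof}
For per'mutons $\mu$ and $\nu$, let $\mu\oplus_t\nu$ consist of a rescaled
copy of $\mu$ of mass $1-t$ in $[0,1-t]^2$ and a rescaled copy of $\nu$ of
mass $t$ in $[1-t,1]^2$. Then
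\[
d(\sigma,\mu\oplus_t\nu)
=\sum_{\sigma=\alpha\oplus\beta}
\binom{|\sigma|}{|\alpha|}(1-t)^{|\alpha|}t^{|\beta|}\,
d(\alpha,\mu)\,d(\beta,\nu).
\]
Here $\alpha$ or $\beta$ may be empty, and the empty permutation has density
one. Apply Theorem~\ref{thm:gkmp} to each proper summand, with its own size
in place of $k$. We obtain a polynomial map
$H:\R\times\R^{\ell_k}\times\R^{\ell_k}\to\R^{\ell_k}$ such that
$H(t,K_k',K_k')\subseteq K_k'$ for $0\le t\le1$, and
\[
H(t,x,x')_\sigma
=(1-t)^{|\sigma|}x_\sigma+t^{|\sigma|}x'_\sigma+t(1-t)\,q_\sigma(t,x,x').
\]
The polynomial $q_\sigma$ involves only $t$ and coordinates indexed by
permutations of size less than $|\sigma|$.
By this triangular form, $H$ is a diffeomorphism in $x$ for $0\le t<1$, and
a diffeomorphism in $x'$ for $0<t\le1$.
Choose $c\in\intt K_k'$ and put $h_t(x)=H(t,x,c)$.
Then $h_0$ is the identity and $h_1$ is constant.
As in Lemma~\ref{lem:graph-isotopy}, we have
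$h_t(K_k')\subseteq\intt K_k'$ for $t>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perms}]
By Lemma~\ref{lem:perm-isotopy} and Theorem~\ref{thm:criterion}, it remains
to verify condition~(ii) for $K_k'$.

View a permutation of size $k$ as a configuration of $k$ points in the
plane. Select each point at the times of an independent Poisson process of
rate one. In the chain of type $0$, move the selected point above and to the
right of all the others. In the chain of type $1$, move it above and to the
left of all the others.
Let $e^{tL_0}$ and $e^{tL_1}$ be the resulting linear maps on distributions
of permutations.

Suppose that $z$ is the pattern distribution of a permuton $\mu$.
Then $e^{tL_0}z$ is the pattern distribution of a copy of $\mu$ of mass
$e^{-t}$, together with an increasing segment of mass $1-e^{-t}$ in the
upper right corner.
The vector $e^{tL_1}z$ is obtained in the same way with a decreasing segment
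in the upper left corner.
Hence both semigroups preserve $\cP_k$.
Also, $e^{tL_0}z$ converges to the distribution $z_*$ concentrated on the
identity permutation.
By Lemma~\ref{lem:action}, it suffices to show that the orbit of $z_*$ has
dimension at least six.

Define $z(\mathbf y)$ by~\eqref{eq:word-profile}, using the present $L_0$,
$L_1$ and $z_*$.
A sample of size $j$ from the corresponding permuton is obtained from
uniform points $x_1<\cdots<x_j$ as follows.
Insert the values $1,\ldots,j$ in this order, placing $l$ at the right end
if $u(x_l)=0$ and at the left end if $u(x_l)=1$.
For $1\le b\le j-1$, the event in~\eqref{eq:probability} occurs if and only
if the sample begins with $j,j-1,\ldots,j-b+1$.
Indeed, the event clearly produces this beginning.
If it fails, let $l$ be the largest index with $u(x_l)=0$.
Then $l>j-b\ge1$, and the value $l$ lies to the right of the value $1$, so
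the sample does not begin in this way.

Since $k\ge4$, all six functions $J_{ab}(\mathbf y)$ are linear functions of
$z(\mathbf y)$. By Lemma~\ref{lem:rank}, the orbit of $z_*$ has dimension at
least six. Theorem~\ref{thm:criterion} now shows that $K_k'$, and hence
$\cP_k$, is homeomorphic to $\overline B^{\ell_k}$.
\end{proof}

\appendix
\section{The rank computation}\label{app:rank}

\begin{proof}[Proof of Lemma~\ref{lem:rank}]
Moving $y_l$ by a small amount $\delta$ changes $A$ by $\pm\delta$ on
$[0,y_l]$, except on an interval of length $|\delta|$, and leaves $A$
unchanged beyond that interval. The sign depends only on $l$. Therefore
\[
\frac{\partial J_{ab}}{\partial y_l}
=\pm\int_0^{y_l}b\,x^aA(x)^{b-1}\,dx\qquad(1\le l\le n-1).
\]
The six monomials $x^aw^{b-1}$ form a basis of the polynomials in $x$ and
$w$ of degree at most two.
Hence, if the rank at $\mathbf y$ is less than six, there is a nonzero
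polynomial $q(x,w)$ of degree at most two such that
\begin{equation}\label{eq:vanishing}
\int_0^{y_l}q(x,A(x))\,dx=0\qquad(1\le l\le n-1).
\end{equation}
We scale $q$ so that its coefficient vector has norm one.

Suppose that the rank is less than six for every $n$ and every $\mathbf y$.
Put $A_*(x)=(1-x^3)/4$.
For $\nu\ge1$, divide $[0,1]$ into $\nu$ equal intervals.
On each of them, let $u$ be first $0$ and then $1$, with the switching point
chosen so that the integral of $u$ over the interval equals that of
$3x^2/4$.
This is possible because the mean of $3x^2/4$ over each interval lies
strictly between $0$ and $1$.
The functions $A$ obtained in this way converge uniformly to $A_*$ as
$\nu\to\infty$, and the points $y_l$ become dense in $[0,1]$.

Passing to a subsequence, we may assume that the corresponding polynomials
converge to a nonzero polynomial $q_*$ of degree at most two.
By~\eqref{eq:vanishing}, we have
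\[
\int_0^yq_*(x,A_*(x))\,dx=0\qquad(0\le y\le1).
\]
Thus $q_*(x,A_*(x))$ vanishes identically.
But the polynomials $1,\ x,\ x^2,\ A_*,\ xA_*,\ A_*^2$ have the distinct
degrees $0,1,2,3,4,6$, so they are linearly independent.
This contradicts $q_*\ne0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bing}
R.~H. Bing, \emph{A surface is tame if its complement is 1-ULC},
Trans. Amer. Math. Soc. \textbf{101} (1961), 294--305.

\bibitem{BRST}
G.~Blekherman, A.~Raymond, M.~Singh and R.~R. Thomas,
\emph{Tropicalization of graph profiles},
Trans. Amer. Math. Soc. \textbf{375} (2022).

\bibitem{Bredon}
G.~E. Bredon, \emph{Sheaf Theory}, 2nd ed., Springer, 1997.

\bibitem{Brown60}
M.~Brown, \emph{A proof of the generalized Schoenflies theorem},
Bull. Amer. Math. Soc. \textbf{66} (1960), 74--76.

\bibitem{Brown62}
M.~Brown, \emph{Locally flat imbeddings of topological manifolds},
Ann. of Math. \textbf{75} (1962), 331--341.

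\bibitem{Cern}
A.~V. \v Cernavski\u\i, \emph{Coincidence of local flatness and local
simple-connectedness for embeddings of $(n-1)$-dimensional manifolds in
$n$-dimensional manifolds when $n>4$}, Mat. Sb. \textbf{91} (1973),
279--286.

\bibitem{Coron}
J.-M. Coron, \emph{Linearized control systems and applications to smooth
stabilization}, SIAM J. Control Optim. \textbf{32} (1994), 358--386.

\bibitem{Dav73}
R.~J. Daverman, \emph{Locally nice codimension one manifolds are locally
flat}, Bull. Amer. Math. Soc. \textbf{79} (1973), 410--413.

\bibitem{DavBook}
R.~J. Daverman, \emph{Decompositions of Manifolds}, Academic Press, 1986.

\bibitem{Davydov}
A.~A. Davydov, \emph{Qualitative Theory of Control Systems},
Amer. Math. Soc., 1994.

\bibitem{DS}
Y.~Dong and W.~Shi, \emph{Some polynomial spaces are Euclidean balls},
arXiv:2611.08265.

\bibitem{Edwards}
R.~D. Edwards, \emph{The topology of manifolds and cell-like maps},
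Proceedings of the International Congress of Mathematicians (Helsinki,
1978), 111--127.

\bibitem{ELS}
P.~Erd\H os, L.~Lov\'asz and J.~Spencer, \emph{Strong independence of
graphcopy functions}, Graph Theory and Related Topics, Academic Press, 1979,
165--172.

\bibitem{GKL}
P.~Galashin, S.~N. Karp and T.~Lam, \emph{The totally nonnegative
Grassmannian is a ball}, Adv. Math. \textbf{397} (2022), 108123.

\bibitem{GKMP}
F.~Garbe, D.~Kr\'al', A.~Malekshahian and R.~Penaguiao, \emph{The dimension
of the feasible region of pattern densities},
Math. Proc. Cambridge Philos. Soc. \textbf{178} (2025).

\bibitem{HN11}
H.~Hatami and S.~Norine, \emph{Undecidability of linear inequalities in
graph homomorphism densities}, J. Amer. Math. Soc. \textbf{24} (2011),
547--565.

\bibitem{HN19}
H.~Hatami and S.~Norin, \emph{On the boundary of the region defined by
homomorphism densities}, J. Comb. \textbf{10} (2019), 203--219.

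\bibitem{HKMRS}
C.~Hoppen, Y.~Kohayakawa, C.~G. Moreira, B.~R\'ath and R.~M. Sampaio,
\emph{Limits of permutation sequences},
J. Combin. Theory Ser. B \textbf{103} (2013), 93--113.

\bibitem{Krener}
A.~J. Krener, \emph{A generalization of Chow's theorem and the bang-bang
theorem to nonlinear control problems}, SIAM J. Control \textbf{12} (1974),
43--52.

\bibitem{LS}
L.~Lov\'asz and B.~Szegedy, \emph{Limits of dense graph sequences},
J. Combin. Theory Ser. B \textbf{96} (2006), 933--957.

\bibitem{Newman}
M.~H.~A. Newman, \emph{The engulfing theorem for topological manifolds},
Ann. of Math. \textbf{84} (1966), 555--571.

\bibitem{Quinn83}
F.~Quinn, \emph{Resolutions of homology manifolds, and the topological
characterization of manifolds}, Invent. Math. \textbf{72} (1983), 267--284.

\bibitem{Quinn87}
F.~Quinn, \emph{An obstruction to the resolution of homology manifolds},
Michigan Math. J. \textbf{34} (1987), 285--291.

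\bibitem{Razborov}
A.~A. Razborov, \emph{On the minimal density of triangles in graphs},
Combin. Probab. Comput. \textbf{17} (2008), 603--618.

\bibitem{Sontag}
E.~D. Sontag, \emph{Universal nonsingular controls},
Systems Control Lett. \textbf{19} (1992), 221--224.

\end{thebibliography}

\end{document}
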